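\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\lv}{\boldsymbol\ell}
\newcommand{\balpha}{\boldsymbol\alpha}
\newcommand{\bbeta}{\boldsymbol\beta}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

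\begin{document}

\title[Lee-Yang polynomials by taking roots]{Real-rooted exponential polynomials lift to Lee-Yang polynomials: a proof by taking roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon, Cohen and Vinzant proved that a real-rooted exponential polynomial is, up to an exponential factor, the restriction of a Lee-Yang polynomial to a positive line in the torus. We give a short, self-contained proof of this theorem, with the optimal number of variables. The argument takes $k$-th roots of a zero-free function and applies the theorems of Cauchy and Montel. It needs no amoebas, no theory of almost periodic functions and no Kronecker approximation.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be the open unit disk. A polynomial $p\in\C[z_1,\ldots,z_n]$ is \emph{Schur stable} when it does not vanish on $\D^n$. It is a \emph{Lee-Yang polynomial} \cite{Ruelle} when it vanishes neither on $\D^n$ nor on $(\C\setminus\overline{\D})^n$. If $\lv$ is a vector with positive entries, then $x\mapsto\exp(ix\lv)$ sends the upper half-plane into the first of these sets and the lower half-plane into the second. So for a Lee-Yang polynomial $p$, the function $p(\exp(ix\lv))$ is \emph{real-rooted}: all its zeros are real. The purpose of this note is to give an elementary proof of the converse, which is due to Alon, Cohen and Vinzant.

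\begin{thm}[{\cite[Theorem 1.1]{ACV}}]\label{thm:main}
Let $f(x)=\sum_{j=0}^s c_je^{\lambda_jx}$ be real-rooted, with nonzero coefficients $c_j\in\C$ and distinct exponents $\lambda_j\in\C$, among which $\lambda_0$ has the least imaginary part. Put
\[
n=\dim_\Q\{\im(\lambda_1-\lambda_0),\ldots,\im(\lambda_s-\lambda_0)\}.
\]
Then
\[
f(x)=e^{\lambda_0x}\,p(\exp(ix\lv))
\]
for some Lee-Yang polynomial $p\in\C[z_1,\ldots,z_n]$ and some $\lv\in\R_+^n$ whose entries are linearly independent over $\Q$.
\end{thm}

The proof is completed in Section~\ref{sec:proof}. No representation of this form uses fewer than $n$ variables \cite[Remark 1.2]{ACV}.

\begin{example}
The following is a variant of \cite[Example 1.3]{ACV}. The zeros of $p=1+\frac12z_1+\frac12z_2+z_1z_2$ satisfy $z_2=-(2+z_1)/(1+2z_1)$. This M\"obius map exchanges the inside and the outside of the unit circle, so $p$ is Lee-Yang. With $\lv=(\sqrt2-1,\sqrt2+1)$ it represents the real-rooted function
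\[
2\cos(\sqrt2x)+\cos x=e^{-i\sqrt2x}\,p(\exp(ix\lv)).
\]
\end{example}

The theorem is one of three steps in the classification of $\N$-valued Fourier quasicrystals on the line. Kurasov and Sarnak \cite{KS} showed that the zeros of $p(\exp(ix\lv))$, counted with multiplicity, form such a quasicrystal whenever $p$ is Lee-Yang and $\lv$ is positive. Olevskii and Ulanovskii \cite{OU} showed that each such quasicrystal consists of the zeros of a real-rooted exponential polynomial. By Theorem~\ref{thm:main}, the Kurasov-Sarnak construction therefore produces them all \cite[Corollary 1.4]{ACV}. The theorem has since been applied to periodic hypersurfaces \cite{AK} and to Shapiro's conjecture \cite{WY}. Wei \cite{Wei} has recently given a classification in all dimensions, using analytic cycles and holonomic modules.

The proof in \cite{ACV} starts from P\'olya's description of the zeros of an exponential sum \cite{Polya} and lifts $f$ to a polynomial. A lower bound for almost periodic functions \cite{Levin}, combined with Kronecker's theorem, shows that two rays avoid the amoeba of this polynomial. Convexity of the components of the amoeba complement \cite{GKZ} and the normal cones of the Newton polytope enlarge the rays to cones. A monomial substitution then turns the cones into orthants, and a density argument handles the coordinate hyperplanes.

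We replace everything after the lift by one observation. If $g(x)=p(\exp(ix\lv))$ has no zeros in the upper half-plane, then $g^{1/k}$ is holomorphic and \emph{bounded} there. This bounds the Taylor coefficients of $p^{1/k}$, so $p^{1/k}$ is holomorphic on all of $\D^n$. A zero of $p$ in $\D^n$ would then have order at least $k$, which is impossible for $k>\deg p$. Taking roots also gives a short proof of the part of P\'olya's theorem that is needed.

Several ingredients are classical. The passage between exponential series and power series in several variables is Bohr's \cite{Bohr}, and the coefficient bound in Section~\ref{sec:roots} is the usual Cauchy inequality for bounded Dirichlet series; see \cite{DGMS}. Roots of zero-free functions are a familiar tool in Hardy spaces, and the rescaling in Lemma~\ref{lem:exponents} is standard in the growth theory of entire functions \cite{Azarin}. The statement of Proposition~\ref{prop:stable} can also be reached by the arguments of \cite{ACV}, and it has an analogue for ordinary Dirichlet series \cite[Lemma 2.8]{DG}. Wen and Yao already avoid the monomial substitution for a particular family, still using amoebas \cite[proof of Theorem 3.6]{WY}. Our contribution is the argument that plays a $k$-th root against the degree of $p$, and the resulting proof of Theorem~\ref{thm:main}. We know of no earlier proof along these lines.

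\medskip
\noindent\textbf{Notation.} We write $\R_+=(0,\infty)$ and $\Hp=\{x\in\C:\im x>0\}$. For vectors, $\exp(\z)=(e^{z_1},\ldots,e^{z_n})$, $\z^{-1}=(z_1^{-1},\ldots,z_n^{-1})$ and $\z^{\balpha}=z_1^{\alpha_1}\cdots z_n^{\alpha_n}$. The dimension of the $\Q$-span of $S\subset\R$ is $\dim_\Q S$, and $\deg p$ is the total degree of $p$. Since $\Hp$ is simply connected, a zero-free holomorphic function on $\Hp$ has a holomorphic $k$-th root for each $k\ge1$.

\section{Exponents and a reduction}\label{sec:reduction}

The two lemmas of this section let us write $f$ in terms of a polynomial. They play the roles of \cite[Lemmas 2.1 and 2.2]{ACV}. The first is a consequence of P\'olya's theorem, but we prove it directly.

\begin{lem}\label{lem:exponents}
Let $f(x)=\sum_{j=0}^sc_je^{\lambda_jx}$, with nonzero $c_j$ and distinct $\lambda_j$. If $f$ has no zeros in $\Hp$, then all the $\lambda_j$ have the same real part.
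\end{lem}

\begin{proof}
Put $h(x)=\max_j\re(\lambda_jx)$. For $k\ge1$, choose $F_k$ holomorphic on $\Hp$ with $F_k(x)^k=f(kx)$. Then $|F_k|\le(\sum_j|c_j|)^{1/k}e^{h}$, so by Montel's theorem a subsequence converges to a holomorphic function $F$ on $\Hp$.

For $x\in\Hp$ outside finitely many lines, the maximum defining $h(x)$ is attained at a single index $m$. At such a point $|f(kx)|e^{-kh(x)}\to|c_m|\ne0$, and so $|F(x)|=e^{h(x)}$. By continuity, $|F|=e^h$ on all of $\Hp$.

Fix one such point and its index $m$. Near this point $F(x)e^{-\lambda_mx}$ has modulus one, so this function is constant on $\Hp$. Hence $h(x)=\re(\lambda_mx)$ throughout $\Hp$. Letting $x\to1$ and $x\to-1$ gives $\max_j\re\lambda_j=\re\lambda_m=\min_j\re\lambda_j$.
\end{proof}

\begin{lem}\label{lem:basis}
Let $S\subset\R_+$ be finite and nonempty, and let $n=\dim_\Q S$. There is a vector $\lv\in\R_+^n$ with $\Q$-linearly independent entries such that each $\omega\in S$ equals $\langle\balpha,\lv\rangle$ for some $\balpha\in\Z_{\ge0}^n$.
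\end{lem}

\begin{proof}
Let $\bv\in\R_+^n$ be a column vector whose entries form a basis of the $\Q$-span of $S$. For $\omega\in S$, write $\omega=\langle\av_\omega,\bv\rangle$ with $\av_\omega\in\Q^n$. The invertible real $n\times n$ matrices $B$ satisfying
\[
B^{-1}\bv\in\R_+^n\qquad\text{and}\qquad B^T\av_\omega\in\R_+^n\quad\text{for all }\omega\in S
\]
form an open set. With $\one=(1,\ldots,1)^T$, this set contains $B=I+t\,\bv\one^T$ for large $t>0$. Indeed, $\bv$ is an eigenvector of this matrix with eigenvalue $1+t\langle\one,\bv\rangle=\det B>0$, and $B^T\av_\omega=\av_\omega+t\omega\one$.

The set therefore contains a rational matrix $B$. After multiplying $B$ by a positive integer, we may assume that all the vectors $B^T\av_\omega$ are integral. The entries of $\lv=B^{-1}\bv$ are positive and $\Q$-linearly independent, and $\omega=\langle B^T\av_\omega,\lv\rangle$.
\end{proof}

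\section{Roots of zero-free functions}\label{sec:roots}

We now pass from the half-plane to the polydisc.

\begin{prop}\label{prop:stable}
Let $p\in\C[z_1,\ldots,z_n]$ with $p(\zero)\ne0$, and let $\lv\in\R_+^n$ have $\Q$-linearly independent entries. If $g(x)=p(\exp(ix\lv))$ has no zeros in $\Hp$, then $p$ is Schur stable.
\end{prop}

\begin{proof}
Fix an integer $k>\deg p$. Since $p(\zero)\ne0$, the binomial series gives a power series
\[
P(\z)=\sum_{\balpha\in\Z_{\ge0}^n}a_{\balpha}\z^{\balpha}\qquad\text{with}\qquad P^k=p,
\]
absolutely convergent near the origin. For a large enough $Y>0$, the series
\begin{equation}\label{eq:series}
G(x)=P(\exp(ix\lv))=\sum_{\balpha}a_{\balpha}e^{i\langle\balpha,\lv\rangle x}
\end{equation}
thus converges absolutely and uniformly on $\im x\ge Y$, where it is a $k$-th root of $g$. As $g$ has no zeros in $\Hp$, this root extends holomorphically to $\Hp$. As $g$ is bounded on $\Hp$, so is the extension, say $|G|\le M$.

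We claim that $|a_{\balpha}|\le M$ for every $\balpha$. Put $\mu=\langle\balpha,\lv\rangle\ge0$, and for $y,T>0$ consider the average along a horizontal segment
\[
I_T(y)=\frac1{2T}\int_{-T+iy}^{T+iy}G(x)e^{-i\mu x}\,dx.
\]
The frequencies in \eqref{eq:series} are distinct, because the entries of $\lv$ are independent over $\Q$. Termwise integration therefore gives $I_T(Y)\to a_{\balpha}$ as $T\to\infty$. Now let $0<y<Y$, and apply Cauchy's theorem on the rectangle with corners $\pm T+iy$ and $\pm T+iY$. The integrand has modulus at most $Me^{\mu\im x}$, so
\[
|I_T(Y)|\le|I_T(y)|+\frac{MYe^{\mu Y}}{T}\le Me^{\mu y}+\frac{MYe^{\mu Y}}{T}.
\]
Letting $T\to\infty$ and then $y\to0$ proves the claim.

Having bounded coefficients, $P$ converges absolutely on all of $\D^n$, and $P^k=p$ there. Suppose that $p(\wv)=0$ for some $\wv\in\D^n$. Then $t\mapsto P(t\wv)$ is holomorphic near $t=1$ and vanishes at that point. So the polynomial $t\mapsto p(t\wv)=P(t\wv)^k$ has a zero of order at least $k$. Its degree is less than $k$, so it is identically zero. At $t=0$ this contradicts $p(\zero)\ne0$.
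\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $s=0$, then $n=0$ and we take $p=c_0$. Let $s\ge1$. By Lemma~\ref{lem:exponents}, after reordering $\lambda_1,\ldots,\lambda_s$ we have
\[
\lambda_j=\lambda_0+i\omega_j,\qquad 0=\omega_0<\omega_1<\cdots<\omega_s.
\]
Apply Lemma~\ref{lem:basis} to the nonzero numbers among the $\omega_j$ and the $\omega_s-\omega_j$, whose $\Q$-span has dimension $n$. We obtain $\lv\in\R_+^n$ with $\Q$-linearly independent entries, and $\balpha(j),\bbeta(j)\in\Z_{\ge0}^n$ with
\[
\omega_j=\langle\balpha(j),\lv\rangle,\qquad\omega_s-\omega_j=\langle\bbeta(j),\lv\rangle\qquad(0\le j\le s).
\]
Define
\[
p(\z)=\sum_{j=0}^sc_j\z^{\balpha(j)},\qquad q(\z)=\sum_{j=0}^sc_j\z^{\bbeta(j)}.
\]
The vector $\balpha(j)$ is zero exactly when $j=0$, and $\bbeta(j)$ is zero exactly when $j=s$. Thus $p(\zero)=c_0\ne0$ and $q(\zero)=c_s\ne0$. Moreover,
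\[
p(\exp(ix\lv))=e^{-\lambda_0x}f(x),\qquad q(\exp(ix\lv))=e^{\lambda_sx}f(-x).
\]
The first identity is the required representation. Since $f$ is real-rooted, neither function has a zero in $\Hp$, so $p$ and $q$ are Schur stable by Proposition~\ref{prop:stable}.

Finally, independence of the entries of $\lv$ gives $\balpha(j)+\bbeta(j)=\balpha(s)$ for every $j$. Hence, for $\z\in(\C\setminus\overline{\D})^n$,
\[
p(\z)=\z^{\balpha(s)}q(\z^{-1})\ne0,
\]
and $p$ is a Lee-Yang polynomial.
\end{proof}

\begin{remark}
Zeros in the lower half-plane matter only for $q$. If $f$ is merely assumed to have no zeros in $\Hp$, the same proof gives the representation in Theorem~\ref{thm:main} with $p$ Schur stable.
\end{remark}

\end{document}
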